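\documentclass[showpacs,preprintnumbers,amsmath,amssymb]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Which cosmological solutions can be reconstructed in f(R) gravity. Exact conditions and a stable unified model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reconstruction of an $f(R)$ action from a prescribed expansion history is often presented as always possible, and the stability of the result is then examined model by model. We solve this inverse problem for a flat expanding Universe with the conditions $f'>0$, $f''>0$ included. If the curvature has no stationary point, we give necessary and sufficient conditions for a stable action to exist, on finite or infinite time intervals, and a formula for all such actions. If it has one, then in the presence of dust and radiation there is at most one action, fixed by explicit data, and a generic history with non-monotonic curvature has none. We also find the optimal lower bound that a history imposes on the quantity $|f'-1|$ constrained by local tests. Finally, we construct stable theories with an exact solution that runs from an inflationary de Sitter point, through the radiation and matter eras, to a final de Sitter point.
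\end{abstract}
\maketitle

\section{Reconstructing stable f(R) gravity from scalar-tensor theory}

This section determines which flat FRW histories are solutions of a stable $f(R)$ theory, and finds all those theories. We use the auxiliary scalar method of Ref.\cite{Aux}, from which Ref.\cite{SG} concludes that an arbitrary history can in general be reproduced. That method, like the later ones (see Ref.\cite{NOS} and \cite{Designer}), needs $R(t)$ to be invertible and does not control the signs of $f'$ and $f''$. These signs have been studied for particular histories, mainly $\Lambda$CDM and its simplest extensions (see Ref.\cite{Designer}, \cite{HeWang}, \cite{CHL} and, most recently, \cite{CGP}). We know of no earlier criterion valid for a general history.

With $8\pi G=1$, the action and its first Friedmann equation are
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac{P(\phi)R+Q(\phi)}{2}+L_m\right]\ ,\qquad 6H\dot P+6H^2P+Q=2\rho\ ,
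\label{fried}
\end{equation}
where $R=6\dot H+12H^2$. The theory $f(R)$ corresponds to $P=f'(R)$ and $Q=f-Rf'$. A {\it history} consists of smooth functions $H>0$, $\rho$, $p$ on a time interval $I$, with $R$ not constant and
\[
\dot\rho=-3H\mu\ ,\qquad \mu\equiv\rho+p\ .
\]
A function $f$, of class $C^1$ on the range of $R(t)$, {\it realizes} the history if $P=f'(R(t))$ is $C^1$ and (\ref{fried}) holds. The other field equation then follows from the Bianchi identity. We call $f$ {\it stable} if it is $C^2$ with $f'>0$ and $f''>0$ on that range. These are the usual conditions against ghosts and against the Dolgov-Kawasaki instability (see Ref.\cite{Review}).

Since $\dot Q=-R\dot P$, equation (\ref{fried}) shows that $\dot P$ is also $C^1$. Its time derivative is $6H$ times the well-known linear equation
\begin{equation}
\ddot P-H\dot P+2\dot HP+\mu=0\ .
\label{lin}
\end{equation}
Conversely, let a solution $P$ of (\ref{lin}) be a continuous function of $R$, and let $f$ be a primitive of that function. The two sides of the Friedmann equation then differ by a constant, which vanishes for exactly one primitive. Hence the realizations correspond one to one to the solutions of (\ref{lin}) that are continuous functions of $R$, through
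\begin{equation}
f=RP-6H^2P-6H\dot P+2\rho\ .
\label{f}
\end{equation}

Suppose first that $\dot R$ never vanishes, that $I$ is open and that $\mu\geq0$. Define $d\tau=a\,dt$ if $\dot R<0$ and $d\tau=-a\,dt$ if $\dot R>0$, so that $R$ decreases with $\tau\in(\tau_-,\tau_+)$. Either end may be infinite or singular. Primes on functions other than $f$ will denote $d/d\tau$. Equation (\ref{lin}) becomes
\begin{equation}
P''=VP-s\ ,\qquad V=-\frac{2\dot H}{a^2}\ ,\qquad s=\frac{\mu}{a^2}\ ,
\label{schr}
\end{equation}
and stability means $P>0$ and $P'<0$.

Assume that such a $P$ exists. It solves $P''=(V-s/P)P$ and has no zeros, so by Sturm's comparison theorem no nontrivial solution of $y''=Vy$ has two zeros. On an open interval, an equation with this property has a positive solution $y$ (see Ref.\cite{Hartman}). Put $u=y$ if $\int^{\tau_+}y^{-2}d\tau$ diverges, and $u=y\int_\tau^{\tau_+}y^{-2}d\tau$ otherwise. In the second case $(y/u)'=u^{-2}$ and $y/u\to\infty$, so in both cases
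\begin{equation}
u''=Vu\ ,\qquad u>0\ ,\qquad \int^{\tau_+}\frac{d\tau}{u^2}=\infty\ .
\label{u}
\end{equation}
This is the principal solution of Ref.\cite{Hartman}. It depends on $H$ only.

The Wronskian $W=uP'-Pu'$ obeys $W'=-su\leq0$ and $(P/u)'=W/u^2$. If $W$ were negative somewhere, (\ref{u}) would give $P/u\to-\infty$. Therefore $W\geq0$. The same argument shows that $u$ is unique up to a factor. Moreover $Pu'=uP'-W<0$, so $u'<0$. As $W$ decreases to a limit $b\geq0$, we obtain
\begin{equation}
W=b+S\ ,\qquad S(\tau)=\int_\tau^{\tau_+}su\,d\tau<\infty\ ,\qquad P=u\left(c+\int_{\tau_1}^{\tau}\frac{b+S}{u^2}\,d\tau\right)\ ,
\label{sol}
\end{equation}
where $\tau_1$ is any fixed point and $c$ is a constant. Since $uP'=W-P|u'|$, the condition $P'<0$ is equivalent to $P>W/|u'|$, that is, to
\begin{equation}
c>\Theta_b(\tau)\equiv\frac{b+S}{u|u'|}-\int_{\tau_1}^{\tau}\frac{b+S}{u^2}\,d\tau\ .
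\label{theta}
\end{equation}
Conversely, if $u'<0$ and $b\geq0$, the function (\ref{sol}) solves (\ref{schr}), and (\ref{theta}) gives both $P'<0$ and $P>W/|u'|\geq0$. We have proved the following.

\medskip
\noindent{\bf Result A.} {\it A history on an open interval, with $\dot R\neq0$ and $\rho+p\geq0$, has a stable realization if and only if: (i) a solution (\ref{u}) exists and has $u'<0$; (ii) $S$ is finite; (iii) $\Theta_b$ is bounded above for some $b\geq0$. All stable realizations are given by (\ref{f}) and (\ref{sol}), with $b\geq0$ and $c>\Theta_b(\tau)$ for every $\tau$.}
\medskip

The coefficient of $b$ in $\Theta_b$ is positive for $\tau\leq\tau_1$, and its derivative is $V/u'^2$. So when $\dot H\leq0$ it is enough to test (iii) with $b=0$.

As an example, take the vacuum history of Ref.\cite{SG}, $H=ht+1/(2t)$ with $h>0$ and $t>0$. Here $R=18h+12h^2t^2$ increases, so $\tau_+$ corresponds to $t=0$, and $u=t^2$, $S=0$. For $b>0$, (\ref{sol}) grows as $t^{-1/2}$ when $t\to0$, which contradicts $P'<0$. Up to a positive factor there is thus exactly one stable action,
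\begin{equation}
f(R)=\frac{(R-18h)^2}{24h^2}-\frac{15}{2}\ .
\end{equation}
It can be checked directly in (\ref{fried}), and it corrects the expression given in Ref.\cite{SG}.

We turn to histories with $\dot R(t_*)=0$ at some time $t_*$. Ref.\cite{CHL} pointed out that a curvature which retraces its values overdetermines $f$, illustrated this numerically for $w=-1.2$, and concluded that such histories cannot be reproduced. Some of them can, since any stable theory may be started with $\dot R=0$. We now find which ones.

Assume that at $t_*$ the matter has $\mu>0$ and $0\leq c_s^2<1/3$, where $c_s^2=\dot p/\dot\rho$. This holds for dust with any amount of radiation. Let $P_n$ and $R_n$ be the $n$th derivatives at $t_*$.

If $R_2=0$, a $C^2$ realization has $P_1=P_2=0$. Then (\ref{lin}) requires $\dot H\neq0$ and gives $P_0=-\mu/(2\dot H)$.

If $R_2\neq0$, write $R=R_0\pm\zeta^2$ with $\zeta$ a smooth local time. A smooth $P(t)$ that is a function of $R$ is even in $\zeta$, so its Taylor series has the form $\sum_jA_j(R-R_0)^j$. With $r_n=R_n/R_2$, the comparison of coefficients gives
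\begin{equation}
P_1=0\ ,\qquad P_3=r_3P_2\ ,\qquad P_5-r_5P_2=\frac{10}{3}\,r_3\,(P_4-r_4P_2)\ .
\label{even}
\end{equation}
These relations hold in any time variable. At $t_*$ we have $\ddot H=-4H\dot H$, and (\ref{lin}) reads $2\dot HP_0=-\mu-P_2$. The derivative of (\ref{lin}) therefore reduces to $P_3+3HP_2=-\dot\mu-4H\mu$. Since $\dot\mu=-3H\mu(1+c_s^2)$, we find
\begin{equation}
(r_3+3H)P_2=-(1-3c_s^2)H\mu\ ,\qquad 2\dot HP_0=-\mu-P_2\ .
\label{data}
\end{equation}
Thus $r_3+3H\neq0$ is necessary, $P_2\neq0$, and $P_0$ is determined whenever $\dot H\neq0$.

If $\dot H(t_*)=0$, (\ref{data}) requires $r_3=-(2+3c_s^2)H$, and $P_0$ is fixed by the last relation in (\ref{even}). To see this, let $y$ solve (\ref{lin}) without its source, with $y_0=1$ and $y_1=0$. At $t_*$ we now have $\ddot H=0$, $R_2=6H^{(3)}$ and $R_3=6H^{(4)}+24HH^{(3)}$. It follows that $y_2=y_3=0$, $y_4=-R_2/3$ and $y_5=(r_3-3H)y_4$. The coefficient of $P_0$ in that relation is then
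\[
y_5-\frac{10}{3}r_3y_4=\left(\frac53+7c_s^2\right)Hy_4\neq0\ .
\]

In every case both initial data of (\ref{lin}) are fixed, and the remaining relations constrain the history itself. Let $R_2\dot H\neq0$ and $k\geq2$. The Taylor series gives $P_{2k+1}=A_1R_{2k+1}+\dots$, where $A_1=P_2/R_2\neq0$ and the omitted terms depend on derivatives of $P$ and $R$ of order at most $2k$. By (\ref{lin}) and (\ref{data}), $P_0,\dots,P_{2k+1}$ contain derivatives of $H$ of order at most $2k$. On the other hand $R_{2k+1}=6H^{(2k+2)}+\dots$, so this equation fixes $H^{(2k+2)}$.

\medskip
\noindent{\bf Result B.} {\it If $\dot R(t_*)=0$, with $\rho+p>0$ and $0\leq c_s^2<1/3$ at $t_*$, the history has at most one $C^2$ realization. It exists if and only if the above equations for $P_0$ are solvable and the solution of (\ref{lin}) with $P(t_*)=P_0$, $\dot P(t_*)=0$ is a $C^1$ function of $R$. It is stable if and only if that function and its derivative are positive. When $\ddot R\dot H\neq0$ at $t_*$, even a $C^1$ realization requires each of $H^{(6)},H^{(8)},\dots$ to take at $t_*$ a single value, determined by the matter and the lower derivatives of $H$.}
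\medskip

These conditions fail generically. Fix the dust and radiation densities on a compact interval of $N=\ln a$, and take a history for which $R=3\,dH^2/dN+12H^2$ is not monotonic. Add to $H^2$, in turn, arbitrarily small multiples of four functions:
\begin{itemize}
\item $N/12-1/48$, which adds a multiple of $N$ to $R$ and, by Sard's theorem, gives a nondegenerate extremum $N_*$;
\item $e^{-4N}$, which leaves $R$ unchanged and makes $\dot H\neq0$ at $N_*$;
\item $(N-N_*)^4$, which makes $r_3+3H\neq0$;
\item $(N-N_*)^6$, which spoils the value of $H^{(6)}$.
\end{itemize}
The resulting inequalities persist under $C^6$-small changes of $H$. Hence {\it among the histories with non-monotonic curvature, those realized by no $f(R)$ at all contain an open dense set in the $C^6$ topology.}

Let us apply Result B to dust plus phantom dark energy with constant $w<-1$. Put $\gamma=-3(1+w)>0$, so that $3H^2=\rho+\rho_X$ with $\rho_X\propto a^{\gamma}$. The curvature $R=\rho+(4+\gamma)\rho_X$ has a minimum where $3\rho=\gamma(4+\gamma)\rho_X$. We place $N=0$ there and use $N$ as the time variable. Equation (\ref{lin}) becomes
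\[
EP_{NN}+\left(\frac{E_N}{2}-E\right)P_N+E_NP+\sigma e^{-3N}=0\ ,\qquad
E=\frac{\gamma(4+\gamma)e^{-3N}+3e^{\gamma N}}{\gamma+3}\ ,\qquad \sigma=\frac{3\gamma(4+\gamma)}{\gamma+3}\ ,
\]
while $r_3=\gamma-3$, $r_4=\gamma^2-3\gamma+9$ and $r_5=(\gamma-3)(\gamma^2+9)$. With $P_1=0$, this equation and its first three derivatives at $N=0$ are
\begin{align*}
&(\gamma+1)P_2-3\gamma P_0+\sigma=0\ ,\\
&(\gamma+1)P_3-\left(\tfrac{11}{2}\gamma+1\right)P_2+12\gamma P_0-3\sigma=0\ ,\\
&(\gamma+1)P_4-\left(\tfrac{17}{2}\gamma+1\right)P_3+27\gamma P_2+3\gamma(\gamma-12)P_0+9\sigma=0\ ,\\
&(\gamma+1)P_5-\left(\tfrac{23}{2}\gamma+1\right)P_4+60\gamma P_3+\tfrac{15}{2}\gamma(\gamma-12)P_2+3\gamma(\gamma^2-3\gamma+36)P_0-27\sigma=0\ .
\end{align*}
The first three, together with $P_3=r_3P_2$, give
\[
\sigma=\frac{\gamma(7-2\gamma)}{2}P_2\ ,\qquad 3\gamma P_0=\left(1+\frac92\gamma-\gamma^2\right)P_2\ ,\qquad P_4-r_4P_2=\frac{3\gamma(\gamma-12)}{\gamma+1}P_2\ .
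\]
Inserting these and (\ref{even}) in the fourth, we get
\begin{equation}
\frac{\gamma P_2}{2(\gamma+1)}\left(8\gamma^3-190\gamma^2+765\gamma+144\right)=0\ .
\end{equation}
Since $\sigma>0$, we have $P_2\neq0$, and $f''>0$ needs $\gamma<7/2$. But the cubic is positive for $0<\gamma\leq5$, because $8\gamma^2-190\gamma+765\geq15$ there, and it has at most two positive roots. Therefore {\it for no $w<-1$ does a stable $f(R)$ reproduce this history around the minimum of $R$. No $f(R)$ of any kind does so, except possibly for two values of $w$ below $-8/3$.}

A stable action may still violate local tests. The next section adds this requirement and treats histories that end in de Sitter space.

\section{Cosmological evolution and local tests in the reconstructed theories}

In the usual viable models $f'$ increases towards $1$ at high curvature, and local tests bound its present deviation $\delta=1-f'(R(t_0))$, typically by $\delta\lesssim10^{-6}$ (see Ref.\cite{HS}). It is known that this keeps the expansion close to $\Lambda$CDM (see Ref.\cite{Local}), and Ref.\cite{CHL} found the allowed region numerically for a two-parameter equation of state. Here we compute the optimal bound without any parametrization.

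Take an observed interval $[t_i,t_0]$ with $\dot R<0$ and $\dot H\leq0$, and assume nothing about other times. Let $\rho_X=3H^2-\rho$ be the effective dark energy, with equation of state parameter $w(t)$. By (\ref{schr}), $\varphi=1-P$ satisfies
\begin{equation}
\varphi''=V\varphi-x\ ,\qquad x=V-s=\frac{(1+w)\rho_X}{a^2}=-\frac{\dot\rho_X}{3Ha^2}\ .
\label{phi}
\end{equation}
Let $y$ and $v$ solve the homogeneous equation with $(y,y')=(1,0)$ and $(v,v')=(0,1)$ at $\tau_i$. Let $\psi''=V\psi+x$ with zero data there. Then $\varphi=\alpha y+\beta v-\psi$, and we require $\alpha>0$, $\varphi'>0$ and $\varphi(\tau_0)=\delta<1$. As $V\geq0$, we have $v'\geq1$. After eliminating $\beta$ in favour of $\delta$, the condition $\varphi'(\tau)>0$ reads
\[
\delta>v(\tau_0)\frac{\psi'(\tau)}{v'(\tau)}-\psi(\tau_0)+\alpha\left[y(\tau_0)-v(\tau_0)\frac{y'(\tau)}{v'(\tau)}\right]\ .
\]
From $yv'-vy'=1$ we get $(y'/v')'=V/v'^2\geq0$. The bracket is therefore at least its value $1/v'(\tau_0)>0$ at $\tau_0$. It is also bounded, and $\alpha$ can be taken as small as we wish.

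\medskip
\noindent{\bf Result C.} {\it A history with $\dot R<0$ and $\dot H\leq0$ on $[t_i,t_0]$ has a stable realization with $f'<1$ and $1-f'(R(t_0))=\delta$ if and only if $\delta_*<\delta<1$, where}
\begin{equation}
\delta_*=v(\tau_0)\max_{\tau_i\leq\tau\leq\tau_0}\frac{\psi'(\tau)}{v'(\tau)}-\psi(\tau_0)\ .
\label{delta}
\end{equation}
\medskip

No sign of $1+w$ is assumed, so (\ref{delta}) also covers histories that cross the phantom divide. For an estimate of its size, multiply (\ref{phi}) by $\tau-\tau_i$ and integrate, using $0<\varphi\leq\delta$ and $\varphi'(\tau_0)>0$. This gives
\[
\delta\left[1+\int_{\tau_i}^{\tau_0}(\tau-\tau_i)V\,d\tau\right]>\int_{\tau_i}^{\tau_0}(\tau-\tau_i)\,x\,d\tau\ .
\]
Suppose that $R\geq0$ and $(1+w)\rho_X/(3H^2)\geq k>0$ at redshifts $z\leq1/4$, and take $a_i=4/5$, $a(t_0)=1$. As $H$ does not increase and $a^2H$ does not decrease,
\[
\frac{a^3-a_i^3}{3a^2}\leq H(\tau-\tau_i)\leq a-a_i\ ,\qquad V\,d\tau\leq\frac{4H\,da}{a^2}\ ,\qquad x\,d\tau\geq\frac{3kH\,da}{a^2}\ .
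\]
The integral of $(\tau-\tau_i)V$ is then at most $4(\ln\frac54-\frac15)<0.1$, and that of $(\tau-\tau_i)x$ is at least $k(\ln\frac54-\frac{61}{375})>0.06k$. Hence $\delta>k/20$, whatever the shape of $w(z)$. For $\delta\leq10^{-6}$ this means $k<2\times10^{-5}$, the order of magnitude found in Ref.\cite{CHL}.

Let us now follow the evolution into the infinite future, where the existence of a stable action can be decided without solving any differential equation. Assume $\dot R<0$, $\dot H<0$ and $H\to H_\infty>0$ as $t\to\infty$. We need $\mu\geq0$ only at late times. Define
\begin{equation}
M(t)=\frac{\int_t^\infty(\rho+p)\,a^{-1}dt}{\int_t^\infty(-2\dot H)\,a^{-1}dt}=\frac{\int_\tau^\infty s\,d\tau}{\int_\tau^\infty V\,d\tau}\ .
\end{equation}
For $\tilde\tau>\tau$ we have $\tilde\tau-\tau=\int da/H\leq a(\tilde\tau)/H(\tilde\tau)$. Since $V\,d\tau=-2\,dH/a$, it follows that
\begin{equation}
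K(\tau)\equiv\int_\tau^\infty(\tilde\tau-\tau)V(\tilde\tau)\,d\tilde\tau\leq2\ln\frac{H}{H_\infty}\ .
\label{K}
\end{equation}

A stable $P$ is positive and decreasing, so $P'\to0$ along some sequence $\tau_n\to\infty$. Integrating (\ref{schr}) up to $\tau_n$ gives $0<-P'(\tau)=\int_\tau^\infty(VP-s)\,d\tau$. Hence $M(t)<P(t)$, and $M$ is bounded at late times.

Conversely, let $M\leq C$ on $I$, with $C>0$, and put $A(\tau)=\int_\tau^\infty(CV-s)\,d\tau\geq0$. At late times $A\leq C\int_\tau^\infty V\,d\tau$, so $A$ is integrable at infinity by (\ref{K}). For any $\eta>0$ consider
\begin{equation}
\chi(\tau)=\eta+\int_\tau^\infty A\,d\tilde\tau+\int_\tau^\infty(\tilde\tau-\tau)V\chi\,d\tilde\tau\ .
\label{volterra}
\end{equation}
Every term of the iterative solution is positive, and the $n$th is at most $(\eta+\int_\tau^\infty A\,d\tilde\tau)K^n/n!$. The series therefore converges, with
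\begin{equation}
\eta\leq\chi\leq\left(\eta+\int_\tau^\infty A\,d\tilde\tau\right)\frac{H^2}{H_\infty^2}\ ,\qquad -\chi'=A+\int_\tau^\infty V\chi\,d\tilde\tau>0\ .
\label{bound}
\end{equation}
Then $P=C+\chi$ solves (\ref{schr}) and is stable.

\medskip
\noindent{\bf Result D.} {\it Let $\dot R<0$, $\dot H<0$, $H\to H_\infty>0$, and $\rho+p\geq0$ at late times. If $M$ is bounded above, the history has a stable realization. On an interval $[t_i,\infty)$ this condition is also necessary.}
\medskip

For example, take $3H^2=\Lambda+Ba^{-n}$ for $a\geq a_i$, with $\Lambda,B>0$, $0<n<4$, and dust as the matter. The curvature decreases, so the usual reconstruction works for every such $n$. However, $M$ behaves as $a^{n-3}$ at late times, and a stable action exists exactly when $n\leq3$.

We can now join inflation to the present acceleration, an idea introduced in Ref.\cite{NO03} and developed in many models (see Ref.\cite{Unified}). Ref.\cite{SG} argues that its model has two de Sitter points, but exhibits no solution connecting them. For the exact $\Lambda$CDM history, the solution of Ref.\cite{HeWang} that tends to General Relativity at high curvature and has $f''>0$ reaches $f'<0$ in the future. The other mode is regular in the future, but it grows without bound at high curvature (see Ref.\cite{HeWang} and \cite{CGP}). We use this second mode, whose growth is ended by inflation.

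Consider any history on $-\infty<t<\infty$ such that:
\begin{itemize}
\item[(a)] $\dot H<0$, $\dot R<0$, and $\rho_X=3H^2-\rho$ does not increase;
\item[(b)] $H\to H_I<\infty$ and $\rho\to0$ as $t\to-\infty$;
\item[(c)] for $t\geq t_r$ it is exactly $\Lambda$CDM, with $\rho_X=\Lambda>0$, dust $\rho_m>0$ and radiation.
\end{itemize}
By (a), $x\geq0$ and so $M\leq1$. We take $C=1$ in (\ref{volterra}) and obtain a stable realization $f_\eta$ for each $\eta>0$.

For $t\geq t_r$ we have $A=0$. Thus $P=1+\eta u$, where $u$ is the homogeneous solution that tends to $1$, and (\ref{f}) gives
\begin{equation}
f_\eta=R-2\Lambda+\eta\left(Ru-6H^2u-6H\dot u\right)\ ,\qquad
f_\eta''=\eta\,\frac{\dot u}{\dot R}=\frac{\eta\,a}{3H\rho_m}\int_t^\infty\frac{\mu u}{a}\,dt\ .
\label{late}
\end{equation}
As $t\to\infty$, $R\to4\Lambda$ and the last integral is asymptotic to $\rho_m/(4aH_\infty)$. Therefore
\[
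f_\eta\to2\Lambda(1+\eta)\ ,\qquad f'_\eta\to1+\eta\ ,\qquad f''_\eta\to\frac{\eta}{4\Lambda}\ .
\]
The de Sitter condition $2f=Rf'$ holds in this limit, and the scalaron mass $m_s^2=(f'/f''-R)/3$ tends to $4\Lambda/(3\eta)>0$. The coefficient of $\eta$ in $f_\eta$ is a fixed $C^2$ function on the closed interval $[4\Lambda,R(t_r)]$.

For the past we use $x\,d\tau=-d\rho_X/(3aH)$. The estimate that led to (\ref{K}) now gives
\[
\int_\tau^\infty A\,d\tilde\tau=\int_\tau^\infty(\tilde\tau-\tau)\,x\,d\tilde\tau\leq\frac{\rho_X}{3H_\infty^2}\leq\frac{H_I^2}{H_\infty^2}\ .
\]
By (\ref{bound}), $P$ is bounded, and being monotonic it converges as $t\to-\infty$. The curvature is monotonic and smaller than $12H_I^2$, so it converges too. Then $\dot H$ has a limit, which must be zero, and $R\to12H_I^2$. Next, $Q$ converges because $dQ=-R\,dP$. By (\ref{fried}), $\dot P$ has a limit, which must also be zero. Equation (\ref{f}) then gives $2f=Rf'$ in the limit.

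\medskip
\noindent{\bf Result E.} {\it Every history satisfying (a)--(c) is an exact solution of a family of theories $f_\eta$ with $f'_\eta>0$ and $f''_\eta>0$ on the whole range $4\Lambda\leq R<12H_I^2$. The solution connects two de Sitter points with finite $f'_\eta$, and the final one has $m_s^2>0$. As $\eta\to0$, $f_\eta\to R-2\Lambda$ in $C^2$ and $m_s^2\to\infty$, uniformly on $4\Lambda\leq R\leq R(t_r)$.}
\medskip

If $t_r$ is early enough, this last range includes the curvatures set by the densities of Solar System bodies. The quantities constrained by local tests can then be made as small as required. Since $0<f_\eta(4\Lambda)<4\Lambda f'_\eta(4\Lambda)$, the action can also be continued to lower curvatures with $f'>0$, $f''>0$ and $f(0)=0$.

Explicit histories of this kind are easy to write down. Let $Y=\rho_{m0}a^{-3}+\rho_{r0}a^{-4}$. Let $g(Y)$ be smooth and bounded, with $g_Y>0$, $g_{YY}\leq0$ and $g=Y$ for $Y\leq Y_r$. Put
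\begin{equation}
3H^2=\Lambda+g(Y)\ ,\qquad \rho=Yg_Y(Y)\ .
\end{equation}
Then $dR/dN=g_{YY}Y_N^2-3g_Y\rho_{m0}a^{-3}<0$ and $d\rho_X/dY=-Yg_{YY}\geq0$. Also $\rho\leq2[g(Y)-g(Y/2)]\to0$ as $Y\to\infty$, so (a)--(c) hold. Similar histories appear in decaying vacuum models (see Ref.\cite{LBS}). Before $t_r$, the pressure defined by the continuity equation includes an effective term that describes the creation of matter, as condition (b) demands.

\section{Conclusions}

For a flat expanding Universe with dust and radiation, the reconstruction problem splits into two cases, and both have been solved here. Without stationary points of $R$, the stable actions are exactly those given by (\ref{sol}) and (\ref{theta}), and there may be none. With a stationary point there is a single candidate, and a generic non-monotonic history is not a solution of any $f(R)$ theory. So neither the claim that every history can be reconstructed nor the claim that an extremum of $R$ always prevents it is correct. For decreasing $R$ and $H$, (\ref{delta}) is the optimal bound on the deviation seen by local tests, and the existence of a stable action with a de Sitter future is decided by the ratio $M$ of two integrals of the history.

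The same method gives stable theories in which one exact solution covers inflation, radiation, matter and the late acceleration. This construction concerns the background only. The creation of matter is prescribed rather than derived, the spectrum of inflationary perturbations has not been computed, and the value of $\Lambda$ remains an input.

\end{document}
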